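\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Equidistribution of the Local Discrepancy]{A Short Proof of the Dolgopyat--Sarig Criterion for Equidistribution of the Local Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat and Sarig determined the irrationals of bounded type whose local discrepancy on $[0,\frac12)$ is equidistributed in $\frac12\Z$. We give a short elementary proof of their theorem. Apart from basic properties of continued fractions, it uses only the Denjoy--Koksma and Azuma--Hoeffding inequalities.
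\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

This paper gives a new proof of the main theorem of \cite{DS}, which concerns the values taken by the error term in the uniform distribution of $n\alpha$ mod $1$.

\subsection{Local Discrepancy and Local Bias}
We write $\{t\}$ for the fractional part of $t$, and $\|t\|$ for the distance from $t$ to $\Z$. For $\alpha$ irrational and $x\in\R$, the {\em local discrepancy} is
$$
D_n(\alpha,x):=\#\{0\leq j<n:\{x+j\alpha\}\in[0,\tfrac12)\}-\tfrac n2,\qquad D_n(\alpha):=D_n(\alpha,0).
$$
It moves on $\frac12\Z$ by steps $\pm\frac12$, and one may ask whether it favors some sites over others.

\begin{defi}
A sequence $(D_n)_{n\geq1}$ is {\em equidistributed in $\frac12\Z$} if
$$
\lim_{N\to\infty}\frac{\#\{1\leq n\leq N:D_n=\xi_1\}}{\#\{1\leq n\leq N:D_n=\xi_2\}}=1\quad\text{for all }\xi_1,\xi_2\in\tfrac12\Z .
$$
\end{defi}

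\subsection{Main Results}
An irrational has {\em bounded type} if its regular partial quotients are bounded. The {\em even continued fraction expansion} $\beta=[2m_0;2m_1,2m_2,\ldots]$ of an irrational $\beta$ is determined by the conditions
\begin{equation}\label{e.even}
\beta=2m_0+t_0,\qquad 1/t_{k-1}=2m_k+t_k\ \ (k\geq 1),\qquad m_k\in\Z,\quad |t_k|<1 .
\end{equation}
Note that $m_k\neq0$ for $k\geq1$. Our goal is the following result, \cite[Theorem 1.2]{DS}.

\begin{thm}[Dolgopyat \& Sarig]\label{t.main}
Suppose $\alpha$ is an irrational of bounded type, and $2\alpha-1=[2m_0;2m_1,2m_2,\ldots]$. Then $D_n(\alpha)$ is equidistributed in $\frac12\Z$ if and only if
\begin{equation}\label{e.criterion}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\bigl[\sgn(m_{2j})-\sgn(m_{2j-1})\bigr]=0.
\end{equation}
\end{thm}

We deduce it from a statement which holds for every initial condition. A {\em median} of $N$ real numbers is any $z$ such that at least $N/2$ of them are $\geq z$, and at least $N/2$ of them are $\leq z$.

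\begin{thm}\label{t.median}
Suppose $\alpha$ is an irrational of bounded type and $x\in\R$. Let $z_N$ be a median of $D_1(\alpha,x),\ldots,D_N(\alpha,x)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $D_n(\alpha,x)$ is equidistributed in $\frac12\Z$;
\item $\#\{1\leq n\leq N:D_n(\alpha,x)=0\}=N^{1-o(1)}$;
\item $z_N=o(\log N)$.
\end{enumerate}
\end{thm}

This is an arithmetic counterpart of the characterizations of generic points in \cite[\S1.4.1]{DS}. What we claim as new is the proof.

\subsection{Historical Context}
Equidistribution for almost every $x$ follows from the ergodicity of the associated skew product, due to Conze \& Keane \cite{CK}; see also Aaronson \& Keane \cite{AK}. The histogram of $D_1,\ldots,D_N$ was studied by substitutions in \cite{AK,ABN}, and its Gaussian shape was found by Beck \cite{Beck} for quadratic irrationals and by Bromberg \& Ulcigrai \cite{BU} for bounded type. For quadratic $\alpha$, the generic points of the skew product were described by Avila, Dolgopyat, Duryev \& Sarig \cite{ADDS}.

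The only earlier proof of Theorem \ref{t.main} known to us is the one in \cite{DS}. It renormalizes a linear flow on a translation surface of infinite area, codes the renormalizations by an inhomogeneous Markov chain, and applies the local limit theory of \cite{DSbook}. That method also gives local limit theorems, exponential tilts and Hausdorff dimension estimates, which we do not reprove. No result of \cite{DS} or \cite{DSbook} is used below.

\subsection{Overview of the Proof}
Equidistribution is a statement on ratios, so we never look for the asymptotics of the histogram. We use three facts instead.

\begin{enumerate}[(1)]
\item {\em Concentration} (\S\ref{s.concentration}). The histogram has sub-Gaussian tails on the scale $\sqrt{\log N}$. We see this by writing a random time as a sum of independent random variables, one for each scale.
\item {\em Flatness} (\S\ref{s.flat}). A site visited at least $N^{1-\gamma}$ times, with $\gamma$ small, is visited about as often as its neighbors. The reason is that every long time interval contains two long pieces on which the walk is the same, up to a shift by one site. We count these pairs on all scales at once.
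\item {\em Symmetry} (\S\ref{s.zero}). When $x=0$, the histogram is exactly symmetric at certain times. Its center is given by a Hardy sum, whose reciprocity law produces the signs in \eqref{e.criterion}.
\end{enumerate}
Theorem \ref{t.median} follows from (1) and (2) in \S\ref{s.proof}, and (3) turns it into Theorem \ref{t.main}.

Several of the ideas are classical. Playing an exponentially small error against a subexponential lower bound is the scheme of the Chung--Erd\H{o}s ratio limit theorem \cite{CE,Neveu}. The martingale in (1) comes from the method of bounded differences \cite{McD}, and the count in (2) is a switching argument of the kind common in combinatorics. Odd denominators of $\alpha$ are the usual source of shifts by one site, see \cite{CK,DS}. Reflection rules for the walk are also known, see \cite{BF}. For the reciprocity law see Berndt \cite{Berndt} and Apostol \& Vu \cite{AV}; the expression of Hardy sums by continued fractions is due to L\"ageler \cite{Lageler}. We include proofs of the last three facts.

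\section{Notation and Two Classical Inequalities}

Fix $\alpha$ of bounded type and $x\in\R$. All implied constants depend only on $\alpha$, unless they occur in $o(\cdot)$. An {\em interval} $J$ is a set of consecutive integers, and $|J|$ is its cardinality.

Let $1=q_0\leq q_1<q_2<\cdots$ be the denominators of the regular convergents of $\alpha$. We use the following standard facts \cite{Kh}: $\|q_k\alpha\|<1/q_k$, consecutive denominators are coprime, and there are $B\in\mathbb N$ and $0<c\leq\frac12$ such that
\begin{equation}\label{e.bt}
q_{k+2}\geq 2q_k,\qquad q_{k+1}\leq Bq_k,\qquad \|m\alpha\|\geq c/|m|\quad(m\in\Z\setminus\{0\}).
\end{equation}

Let $\tau(t):=(-1)^{\lfloor 2t\rfloor}$. Define $S_n$ for all $n\in\Z$ by $S_0=0$ and $S_{n+1}-S_n=\tau(x+n\alpha)$, and let
$$
h_N(y):=\#\{1\leq n\leq N:S_n=y\}\qquad(y\in\Z).
$$
Since $S_n=2D_n(\alpha,x)$ for $n\geq1$, equidistribution means that $h_N(y)/h_N(y')\to1$ for all $y,y'\in\Z$.

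\medskip
\noindent
{\bf The Denjoy--Koksma Inequality} \cite[Chapter VI, \S3]{Herman}. {\em If $f:\R/\Z\to\R$ has bounded variation and zero mean, then $|\sum_{0\leq j<q_k}f(t+j\alpha)|\leq\mathrm{Var}(f)$ for all $t$ and $k$.} Taking $f=\tau$, we get
\begin{equation}\label{e.DK}
|S_{n+q_k}-S_n|\leq4\qquad(n\in\Z,\ k\geq0).
\end{equation}

\noindent
{\bf The Azuma--Hoeffding Inequality} \cite{Azuma}. {\em If $Y$ is a sum of $K$ martingale differences, each bounded by $L$ in absolute value, then $\Prob[Y\geq t]$ and $\Prob[Y\leq-t]$ are at most $\exp(-t^2/(2KL^2))$ for all $t\geq0$.}

\section{Concentration}\label{s.concentration}

\begin{prop}\label{p.conc}
There are $C>0$ and $A_N\in\R$ such that for all $N\geq2$, $t\geq0$, and either choice of sign,
$$
\#\{1\leq n\leq N:\pm(S_n-A_N)\geq t\}\leq5N\exp\left(-\frac{t^2}{C\log N}\right).
$$
\end{prop}

\begin{proof}
Choose $K$ so that $q_K\leq N<q_{K+1}$. By \eqref{e.bt}, $K+1=O(\log N)$ and $q_0+\cdots+q_K\leq4N$. Take independent random integers $\xi_0,\ldots,\xi_{K+1}$, with $\xi_k$ uniform on $[0,q_k)$ for $k\leq K$, and $\xi_{K+1}$ uniform on $(-4N,N]$. Let $T:=\xi_0+\cdots+\xi_{K+1}$. Conditioning on $\xi_0,\ldots,\xi_K$, we see that
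\begin{equation}\label{e.T}
\Prob[T=n]=\frac1{5N}\qquad(1\leq n\leq N).
\end{equation}

For $0\leq k\leq K$ and $b\in\Z$, let $f_k(b):=\E(S_{b+\xi_0+\cdots+\xi_k})$. In $f_k(b+1)-f_k(b)$ the average over $\xi_k$ telescopes. So by \eqref{e.DK}, with $b':=b+\xi_0+\cdots+\xi_{k-1}$,
\begin{equation}\label{e.Lip}
|f_k(b+1)-f_k(b)|=\frac1{q_k}\bigl|\E(S_{b'+q_k}-S_{b'})\bigr|\leq\frac4{q_k}.
\end{equation}

Now reveal $\xi_{K+1},\xi_K,\ldots,\xi_1$, in this order. The conditional expectations of $S_T$ form a martingale $Y_{K+1},Y_K,\ldots,Y_0$, where
$$
Y_{K+1}=\E(S_T)=:A_N,\qquad Y_k=f_k(\xi_{k+1}+\cdots+\xi_{K+1})\quad(0\leq k\leq K),
$$
and $Y_0=S_T$ because $\xi_0=0$. Here $Y_{k+1}$ is the average of $Y_k$ over $\xi_{k+1}$, and $\xi_{k+1}$ ranges over an interval of length at most $5Bq_k$. Thus \eqref{e.Lip} gives $|Y_k-Y_{k+1}|\leq20B$. By the Azuma--Hoeffding inequality,
$$
\Prob[\pm(S_T-A_N)\geq t]\leq\exp\left(-\frac{t^2}{800B^2(K+1)}\right),
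$$
and the proposition follows from \eqref{e.T}.
\end{proof}

\begin{cor}\label{c.center}
Let $y\in\R$ and $0<\delta\leq1$. Suppose $S_n\geq y$ for at least $\delta N$ indices $n\in[1,N]$, and $S_n\leq y$ for at least $\delta N$ such indices. Then
$$
(y-A_N)^2\leq C\log N\cdot\log(5/\delta).
$$
\end{cor}

\begin{proof}
Apply Proposition \ref{p.conc} with $t=|y-A_N|$ and the sign of $y-A_N$.
\end{proof}

In particular, every median of $S_1,\ldots,S_N$ equals $A_N+O(\sqrt{\log N})$. So condition (c) in Theorem \ref{t.median} says that $A_N=o(\log N)$.

\section{Flatness}\label{s.flat}

\subsection{Twin Intervals}
We call two intervals $J^-,J^+$ {\em twins} if for some $p\in\Z$,
$$
J^+=J^-+p\quad\text{and}\quad S_{n+p}=S_n+1\text{ for all }n\in J^-.
$$
In this case $|J^-|=|J^+|$, and for every $y\in\Z$,
\begin{equation}\label{e.twins}
\#\{n\in J^-:S_n=y\}=\#\{n\in J^+:S_n=y+1\}.
\end{equation}

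\begin{lem}\label{l.twins}
Let $\kappa:=c/(32B^4)$. Every interval $J$ with $|J|\geq1/\kappa$ can be partitioned into five intervals of length at least $\kappa|J|$, two of which are twins.
\end{lem}

\begin{proof}
Take the largest $k$ such that $q_k$ is odd and $4q_{k+2}\leq|J|$ (the index $0$ qualifies). Write $q:=q_k$ and $q':=q_{k+2}\geq2q$. One of $q_{k+1},q_{k+2}$ is odd, so $4q_{k+4}>|J|$, whence $q>|J|/(4B^4)\geq16$. Therefore $\ell:=\lceil cq/8\rceil$ satisfies $\kappa|J|\leq\ell\leq q/2$.

Let $r(n):=S_{n+q}-S_n$. This is an odd integer, and
$$
r(n+1)-r(n)=\tau(x+n\alpha+q\alpha)-\tau(x+n\alpha)\in\{0,\pm2\}.
$$

\noindent
{\em Step 1. Every interval of length $q'$ contains a point where $r=\pm1$.}
Cancelling common terms and using \eqref{e.DK}, we find that for every $b\in\Z$,
$$
\biggl|\sum_{n=b}^{b+q'-1}(S_{n+q}-S_n)\biggr|=\biggl|\sum_{n=b}^{b+q-1}(S_{n+q'}-S_n)\biggr|\leq4q\leq2q'.
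$$
If $r$ omitted the values $\pm1$ on $[b,b+q')$, it would be $\geq3$ throughout or $\leq-3$ throughout, and the left-hand side would be at least $3q'$.

\medskip
\noindent
{\em Step 2. Every integer lies in an interval of length $\ell$ on which $r$ is constant.}
If $r(n+1)\neq r(n)$, then $x+n\alpha$ is within $\|q\alpha\|<1/q$ of a point of $\frac12\Z$, so $\|2(x+n\alpha)\|<2/q$. If this holds for two integers $n<n'$, then by \eqref{e.bt},
$$
\frac{c}{2(n'-n)}\leq\|2(n'-n)\alpha\|<\frac4q .
$$
Thus the jumps of $r$ are at least $\ell$ apart.

\medskip
\noindent
{\em Step 3. The partition.}
Let $a:=\min J$. By Steps 1 and 2, there is an interval $I$ of length $\ell$ which meets $[a+2q,a+2q+q')$, and on which $r\equiv1$ or $r\equiv-1$. So $I$ and $I+q$ are twins, in one order or the other. The gap between them has length $q-\ell\geq\ell$. Both lie in $[a+q,a+4q+q')$, and $|J|\geq4q'\geq6q+q'$, so they leave at least $q$ points at each end of $J$. Hence they cut $J$ into five intervals of length at least $\ell$.
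\end{proof}

\subsection{Comparison of Neighboring Sites}

\begin{prop}\label{p.flat}
For every $0<\eps<1$ there is $\gamma>0$ such that for all large $N$, and all integers $y,y'$ with $|y-y'|=1$,
$$
h_N(y)\geq N^{1-\gamma}\quad\Longrightarrow\quad h_N(y')\geq(1-\eps)h_N(y).
$$
\end{prop}

\begin{proof}
Let $K:=\lfloor\log N/\log(1/\kappa)\rfloor$. Start from the trivial partition $\mathfrak P_0$ of $[1,N]$, and for $k<K$ obtain $\mathfrak P_{k+1}$ by cutting each $J\in\mathfrak P_k$ as in Lemma \ref{l.twins}. This is possible because $|J|\geq\kappa^kN\geq1/\kappa$. Denote the twins in $J$ by $J^-,J^+$, and set
$$
u^\pm:=\sum_{k=0}^{K-1}u_k^\pm,\qquad u_k^\pm:=\sum_{J\in\mathfrak P_k}\frac{|J|}{|J^\pm|}\,1_{J^\pm}.
$$
Twins receive equal weights, so by \eqref{e.twins}, for every $y\in\Z$,
\begin{equation}\label{e.balance}
\sum_{1\leq n\leq N,\ S_n=y}u^-(n)=\sum_{1\leq n\leq N,\ S_n=y+1}u^+(n).
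\end{equation}

The function $u_k^\pm$ takes values in $[0,1/\kappa]$, is constant on the elements of $\mathfrak P_{k+1}$, and has average $1$ on each element of $\mathfrak P_k$. Thus, for the uniform distribution on $[1,N]$, $u^\pm-K$ is a sum of $K$ martingale differences bounded by $1/\kappa$. Let $\eta:=\eps/3$, and let $E$ be the set of $n\in[1,N]$ where $|u^+(n)-K|>\eta K$ or $|u^-(n)-K|>\eta K$. By the Azuma--Hoeffding inequality,
$$
\#E\leq4Ne^{-\eta^2\kappa^2K/2}=O(N^{1-2\gamma}),\qquad\text{where }\gamma:=\frac{\eta^2\kappa^2}{4\log(1/\kappa)}.
$$

Outside $E$ we have $(1-\eta)K\leq u^\pm\leq(1+\eta)K$, and on $E$ we have $0\leq u^\pm\leq K/\kappa$. So whether $y'=y+1$ or $y'=y-1$, \eqref{e.balance} gives
$$
(1-\eta)\bigl(h_N(y)-\#E\bigr)\leq(1+\eta)h_N(y')+\#E/\kappa .
$$
If $N$ is large and $h_N(y)\geq N^{1-\gamma}$, then $(1+1/\kappa)\#E\leq\eta h_N(y)$, and therefore
$h_N(y')\geq\frac{1-2\eta}{1+\eta}h_N(y)\geq(1-\eps)h_N(y)$.
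\end{proof}

\section{Characterizations of Equidistribution (Theorem \ref{t.median})}\label{s.proof}

\noindent
{\bf (a)$\boldsymbol\Rightarrow$(b):}
Fix an integer $M\geq3$, and let $q$ be one of the $q_k$. By \eqref{e.DK}, if $1\leq n\leq q$ and $|S_n|\leq4M$, then $|S_{n+iq}|\leq8M$ for $0\leq i<M$. Hence
$$
\sum_{|y|\leq8M}h_{Mq}(y)\geq M\sum_{|y|\leq4M}h_q(y).
$$
By (a), as $q\to\infty$ the two sums are asymptotic to $(16M+1)h_{Mq}(0)$ and $(8M+1)h_q(0)$. So $h_{Mq}(0)\geq\frac M2h_q(0)>0$ for all large $q$. Every interval $[N,BN]$ contains a denominator, and $h_N(0)$ is non-decreasing in $N$. Therefore
$$
h_{MBN}(0)\geq\tfrac M2\,h_N(0)>0\quad\text{for all large }N.
$$
Iterating this and using monotonicity again, we obtain
$$
\liminf_{N\to\infty}\frac{\log h_N(0)}{\log N}\geq\frac{\log(M/2)}{\log(MB)}.
$$
The right-hand side tends to $1$ as $M\to\infty$, and $h_N(0)\leq N$. This proves (b).

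\medskip
\noindent
{\bf (b)$\boldsymbol\Rightarrow$(c):}
Apply Corollary \ref{c.center} with $y=0$ and $\delta=h_N(0)/N$. By (b), $\log(5/\delta)=o(\log N)$, so $A_N=o(\log N)$.

\medskip
\noindent
{\bf (c)$\boldsymbol\Rightarrow$(a):}
By Proposition \ref{p.conc}, at least half of $S_1,\ldots,S_N$ lie within $O(\sqrt{\log N})$ of $A_N$. Since $A_N=o(\log N)$, there are integers $y_N=o(\log N)$ such that $h_N(y_N)=N^{1-o(1)}$.

Fix $0<\eps<1$, take $\gamma$ from Proposition \ref{p.flat}, and fix $y\in\Z$. Since $|y-y_N|=o(\log N)$, for all large $N$ we have
$$
(1-\eps)^{|y-y_N|}\,h_N(y_N)\geq N^{1-\gamma}.
$$
Move from $y_N$ to $y$, one site at a time. By Proposition \ref{p.flat} and induction, the value of $h_N$ after $i$ moves is at least $(1-\eps)^ih_N(y_N)\geq N^{1-\gamma}$. Thus $h_N(y)\geq N^{1-\gamma}$ for all large $N$. The same holds for $y+1$, so Proposition \ref{p.flat} applies in both directions:
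$$
1-\eps\leq\frac{h_N(y+1)}{h_N(y)}\leq\frac1{1-\eps}\quad\text{for all large }N.
$$
Since $\eps$ and $y$ were arbitrary, (a) follows.\qed

\section{The Orbit of Zero (Theorem \ref{t.main})}\label{s.zero}

From now on $x=0$. Replacing $\alpha$ by $\alpha-m_0$ changes neither $D_n(\alpha)$ nor $m_1,m_2,\ldots$, so we may assume that $\beta:=2\alpha-1=[0;2m_1,2m_2,\ldots]$. Let
$$
\beta_k:=[0;2m_1,\ldots,2m_k],\qquad \sigma_k:=\sum_{i=1}^k(-1)^i\sgn(m_i),
$$
and let $L_k>0$ be the denominator of $\beta_k$ in lowest terms. The sum in \eqref{e.criterion} is $\sigma_{2n}$, and $|\sigma_{k+1}-\sigma_k|=1$. So \eqref{e.criterion} says that $\sigma_k=o(k)$.

\subsection{Hardy Sums}
Call a rational number $p/q$ ($q>0$, in lowest terms) {\em admissible} if $p+q$ is odd, and in this case let
$$
s(p/q):=\sum_{j=1}^{q-1}(-1)^{j+\lfloor jp/q\rfloor}.
$$
Admissibility is preserved by $w\mapsto-w$, $w\mapsto w\pm2$, and $w\mapsto1/w$ $(w\neq0)$. Since $0$ is admissible, so is every $\beta_k$.

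\begin{lem}\label{l.Hardy}
$s(\beta_k)=\sigma_k$.
\end{lem}

\begin{proof}
Clearly $s(0)=0$ and $s(w+2)=s(w)$. Also $s(-w)=-s(w)$, because $\lfloor-t\rfloor=-1-\lfloor t\rfloor$ for $t\notin\Z$. We claim that
\begin{equation}\label{e.reciprocity}
s(w)+s(1/w)=-\sgn(w)\qquad(w\neq0\text{ admissible}).
\end{equation}
It is enough to treat $w=p/q>0$. The $p+q-2$ numbers $j/q$ $(0<j<q)$ and $i/p$ $(0<i<p)$ are distinct. In increasing order, $j/q$ has rank $j+\lfloor jp/q\rfloor$, and $i/p$ has rank $i+\lfloor iq/p\rfloor$. So $s(p/q)+s(q/p)=\sum_{l=1}^{p+q-2}(-1)^l=-1$, because $p+q$ is odd.

Let $w_{k+1}:=0$ and $w_i:=1/(2m_i+w_{i+1})$ for $i=k,\ldots,1$, so that $w_1=\beta_k$. By induction $|w_i|<1$, and $\sgn(w_i)=\sgn(m_i)$ for $i\leq k$. By \eqref{e.reciprocity} and periodicity, $s(w_i)=-\sgn(m_i)-s(w_{i+1})$, and the lemma follows.
\end{proof}

\subsection{Symmetry of the Histogram}

\begin{lem}\label{l.symmetry}
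$1+\sigma_k/2$ is a median of $S_1,\ldots,S_{L_k}$.
\end{lem}

\begin{proof}
Write $\beta_k=p/q$ with $q=L_k$. By Lemma \ref{l.convergents}(2) in the appendix,
$$
\tau(j\alpha)=(-1)^{j+\lfloor j\beta\rfloor}=(-1)^{j+\lfloor jp/q\rfloor}\qquad(0<j<q).
$$
Hence $S_1=1$ and $S_q=1+s(\beta_k)=1+\sigma_k$. Next, for $0<j<q$ we have $\lfloor(q-j)p/q\rfloor=p-1-\lfloor jp/q\rfloor$. As $p+q$ is odd, this gives $\tau((q-j)\alpha)=\tau(j\alpha)$. Summing over $0<j<n$, we get $S_q-S_{q+1-n}=S_n-S_1$, that is,
$$
S_n+S_{q+1-n}=2+\sigma_k\qquad(1\leq n\leq q).
$$
So the histogram of $S_1,\ldots,S_q$ is symmetric about $1+\sigma_k/2$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{t.main}.}
Given $N$ large, choose $k$ so that $L_k\leq N<L_{k+1}$. By Lemma \ref{l.convergents}(1), $k/\log N$ is bounded away from zero and infinity, and $L_k\geq2\delta N$ with $\delta>0$ depending only on $\alpha$. By Lemma \ref{l.symmetry}, Corollary \ref{c.center} applies with this $\delta$ and $y=1+\sigma_k/2$. Thus
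$$
A_N=\sigma_k/2+O(\sqrt{\log N}).
$$
Every large $k$ arises in this way (take $N=L_k$), so $A_N=o(\log N)$ if and only if $\sigma_k=o(k)$. The first condition is equivalent to the equidistribution of $D_n(\alpha)$, by Theorem \ref{t.median}. The second is \eqref{e.criterion}.\qed

\appendix

\section{Convergents of the Even Continued Fraction}

We keep the notation of \S\ref{s.zero}. By \eqref{e.bt}, with $b:=c/2$,
\begin{equation}\label{e.beta-bad}
\Bigl|\beta-\frac ij\Bigr|=\frac{|2j\alpha-(i+j)|}{j}\geq\frac b{j^2}\qquad(i\in\Z,\ j\geq1).
\end{equation}

\begin{lem}\label{l.convergents}
For every $k\geq1$:
\begin{enumerate}[(1)]
\item $1+b\leq L_k/L_{k-1}\leq1+1/b$;
\item $\lfloor j\beta\rfloor=\lfloor j\beta_k\rfloor$ for $0<j<L_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(P_{-1},Q_{-1}):=(1,0)$, $(P_0,Q_0):=(0,1)$, and
$$
(P_k,Q_k):=2m_k(P_{k-1},Q_{k-1})+(P_{k-2},Q_{k-2}).
$$
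By induction, $|P_kQ_{k-1}-P_{k-1}Q_k|=1$ and $|Q_k|>|Q_{k-1}|$. Therefore
$$
g(t):=\frac{P_k+tP_{k-1}}{Q_k+tQ_{k-1}}
$$
is continuous and strictly monotone on $[-1,1]$. Another induction, using \eqref{e.even}, gives $g(0)=\beta_k$ and $g(t_k)=\beta$. In particular $L_k=|Q_k|$.

(1) Let $d:=L_k-L_{k-1}$. The number $\beta$ lies between $g(1)$ and $g(-1)$, and one of these two fractions has denominator $d$. By \eqref{e.beta-bad},
$$
\frac b{d^2}\leq|g(1)-g(-1)|=\frac2{d(L_k+L_{k-1})}\leq\frac1{dL_{k-1}}.
$$
Similarly,
$$
\frac b{L_{k-1}^2}\leq\Bigl|\beta-\frac{P_{k-1}}{Q_{k-1}}\Bigr|=\frac1{L_{k-1}|Q_k+t_kQ_{k-1}|}\leq\frac1{dL_{k-1}}.
$$
So $b\leq d/L_{k-1}\leq1/b$.

(2) Suppose $j>0$ and $\lfloor j\beta\rfloor\neq\lfloor j\beta_k\rfloor$. Then some fraction $i/j$ lies in the closed interval with endpoints $g(0)$ and $g(t_k)$. Hence
$$
\frac ij=g\Bigl(\frac vu\Bigr)=\frac{uP_k+vP_{k-1}}{uQ_k+vQ_{k-1}}
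$$
for some coprime integers $u,v$ with $|v|<u$. The last fraction is in lowest terms, because $|P_kQ_{k-1}-P_{k-1}Q_k|=1$. So $j\geq|uQ_k+vQ_{k-1}|\geq(u-|v|)L_k\geq L_k$.
\end{proof}

\end{document}
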